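\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\numberwithin{equation}{section}
\title{Hyperelliptic threefolds and fourfolds\\ in positive characteristic}
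\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hyperelliptic variety is the quotient of an abelian variety by a nontrivial finite group that acts freely and contains no translations. We determine the groups that occur in dimension three over an algebraically closed field of any characteristic $p$. There are thirteen for $p=2$, fifteen for $p=3$, and otherwise the seventeen groups known over $\CC$. Exactly two are missing from the complex list: the quaternion group $Q_8$ for $p=2$ and the dicyclic group $Q_{12}$ for $p=3$. The first gives threefolds with trivial tangent bundle and no projective lifting to characteristic zero. In dimension four and for $p\ge5$, all the complex groups occur. The only others are $Q_{16}$, $Q_{20}$ and $Q_{24}$, each under a congruence condition on $p$, and $C_5\rtimes C_8$ for $p=5$. For groups of order prime to $p$ we give a criterion valid in every dimension.
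\end{abstract}

\section{Introduction and main results}

We work over an algebraically closed field $K$ of characteristic $p\ge0$. An action of a finite group $G$ on the variety underlying an abelian variety $A$ has the form $g\cdot x=\rho(g)x+c(g)$. The \emph{linear part} $\rho$ is a homomorphism to the group $\Aut(A)$ of automorphisms fixing the origin. We call the action \emph{hyperelliptic} if it is free and $\rho$ is injective. For $G\ne1$, the smooth projective variety $A/G$ is then a \emph{hyperelliptic variety}. Let $\cH_n(K)$ be the set of isomorphism classes of the nontrivial groups that have a hyperelliptic action on some $n$-dimensional abelian variety over $K$.

Hyperelliptic varieties form one of the basic classes of varieties of Kodaira dimension zero. In a free action every $\rho(g)$ has the eigenvalue $1$. In small dimension this is restrictive enough for one to ask for a complete list of the groups.

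Over $\CC$, the surfaces were classified by Bagnera and de Franchis \cite{BdF}; the group is cyclic of order $2$, $3$, $4$ or $6$. The threefolds were treated by Uchida and Yoshihara \cite{UY}, Lange \cite{Lange}, and Catanese and Demleitner \cite{CD}; see also \cite{OS,DHS}. They give sixteen abelian groups and the dihedral group of order eight. Demleitner \cite{Dem} found that $79$ groups occur in dimension four.

In positive characteristic, the surfaces were classified by Bombieri and Mumford \cite{BM}. The list of groups does not change, although the geometry may: Igusa's surface in characteristic two has trivial tangent bundle \cite{Igusa}. In higher dimension, the canonical lifting relates free quotients of ordinary abelian varieties to the complex case; see Mehta and Srinivas \cite{MS}. Finite groups acting on abelian surfaces with a fixed point were studied by Katsura \cite{Katsura} and Rybakov \cite{Rybakov}, and some of them exist only in positive characteristic. As far as we know, $\cH_n(K)$ had not been determined for any $n\ge3$ and $p>0$. We do this for $n=3$ and all $p$, and for $n=4$ and $p\ge5$.

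Reduction and lifting do not settle the question, for two reasons. An abelian variety in characteristic $p$ has few points of $p$-power order, so a free action may acquire fixed points on reduction. On the other hand, a supersingular abelian variety has groups of automorphisms that cannot be lifted. The first phenomenon removes groups from the complex list, and the second adds new ones.

We denote by $C_n$ the cyclic group of order $n$, by $D_8$ the dihedral group of order eight, and by
\[
 Q_{4d}=\langle r,s\mid r^{2d}=1,\ s^2=r^d,\ srs^{-1}=r^{-1}\rangle
\]
the dicyclic group of order $4d$.

\begin{theorem}\label{thm:three}
A group $G$ belongs to $\cH_3(K)$ if and only if one of the following holds.
\begin{enumerate}
\item[\textup{(I)}] $G$ is $C_n$ with $n\in\{2,3,4,5,6,8,10,12\}$, or $C_2\times C_2$, or $C_2\times C_6$.
\item[\textup{(II)}] $p\ne2$, and $G$ is $C_2\times C_4$, $C_4\times C_4$, $C_2\times C_{12}$ or $D_8$.
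\item[\textup{(III)}] $p\ne3$, and $G$ is $C_3\times C_3$ or $C_3\times C_6$.
\item[\textup{(IV)}] $p\ne2,3$, and $G$ is $C_6\times C_6$.
\item[\textup{(V)}] $p=2$ and $G$ is $Q_8$, or $p=3$ and $G$ is $Q_{12}$.
\end{enumerate}
\end{theorem}

The case $p=0$ is the known result recalled above. Our proof covers it and does not depend on it.

\begin{corollary}\label{cor:three}
The possible orders of the canonical bundle of a hyperelliptic threefold over $K$ are the elements of $\{1,2,3,4,5,6,12\}$ not divisible by $p$. No threefold in case~\textup{(V)} has a smooth projective lifting to characteristic zero. For $p=2$, some of these threefolds have trivial tangent bundle.
\end{corollary}

To state a result in arbitrary dimension we borrow a notion from the theory of flat manifolds \cite{Charlap}. A finite-dimensional $\QQ_\ell G$-module $W$ is \emph{special} if there are a $G$-stable $\ZZ_\ell$-lattice $L\subset W$ and a class in $H^1(G,W/L)$ whose restriction to every subgroup of order $\ell$ is nonzero. The \emph{character} of an action on $A$ is the character of $\rho$ on the $\ell$-adic Tate module, for $\ell\ne p$.

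\begin{theorem}\label{thm:tame}
Let $G$ be a finite group of order not divisible by $p$. A faithful rational-valued character $\chi$ of $G$ is the character of a hyperelliptic action over $K$ if and only if the following conditions hold.
\begin{enumerate}
\item[\textup{(i)}] For every prime $\ell\ne p$, the character $\chi$ is afforded by a special $\QQ_\ell G$-module.
\item[\textup{(ii)}] If a real-valued irreducible character $\theta$ has odd multiplicity in $\chi$, then $\theta$ is symplectic, $p>0$, and $p$ has even residue degree in $\QQ(\theta)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:large}
Let $n\ge2$ and $p>2n-1$. Let $e$ be the least common multiple of the integers $d$ with $\varphi(d)\le2n-2$. Then $\cH_n(K)$ contains $\cH_n(\CC)$ and depends only on $p$ modulo $e$. The two sets are equal if $p\equiv\pm1\pmod e$.
\end{corollary}

The dependence on the residue class of $p$ first appears in dimension four.

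\begin{theorem}\label{thm:four}
For $p\ge5$, the set $\cH_4(K)$ consists of $\cH_4(\CC)$ and of the following groups, none of which lies in $\cH_4(\CC)$:
\[
\begin{array}{ll}
 Q_{16},&\text{if }p\equiv\pm3\pmod 8,\\[2pt]
 Q_{20},&\text{if }p\equiv0,\pm2\pmod 5,\\[2pt]
 Q_{24},&\text{if }p\equiv\pm5\pmod{12},\\[2pt]
 C_5\rtimes C_8=\langle r,s\mid r^5=s^8=1,\ srs^{-1}=r^2\rangle,&\text{if }p=5.
\end{array}
\]
\end{theorem}

Combined with Demleitner's list, which is not used in the proof, this determines $\cH_4(K)$ for $p\ge5$. We do not treat fourfolds in characteristics two and three.

Theorem~\ref{thm:three} is proved by averaging characters over cosets and by counting fixed points on quotients of $A$. In higher dimension we show that $G$ also occurs over $\CC$ unless some Schur index prevents its character from being realized over $\QQ$. For fourfolds, the constituents responsible for this can be listed. Section~2 contains the lemmas used in both parts.

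\section{Preliminaries}

For abelian varieties we refer to \cite{Mumford}. Let a finite group $G$ act on $A$ with linear part $\rho$. The action is \emph{linear} if it fixes the origin. For a prime $\ell$, put $T_\ell A=\varprojlim A(K)[\ell^i]$ and $V_\ell A=T_\ell A\otimes\QQ$. The dimension of $V_\ell A$ is $2\dim A$ for $\ell\ne p$, and at most $\dim A$ for $\ell=p$. The character $\chi_A$ of $V_\ell A$, for $\ell\ne p$, has integer values and does not depend on $\ell$. For $p>0$ it is also the character of the rational Dieudonn\'e module \cite[Chapter~V]{Demazure}. By the eigenvalues of $g$ on $A$ we mean those of $\rho(g)$ on $V_\ell A$, $\ell\ne p$.

An abelian subvariety $B$ is \emph{stable} if $\rho(G)$ preserves it. Then $G$ acts linearly on $B$, and the action on $A$ descends to $A/B$. Since $A$ has a $G$-invariant polarization, $B$ has a stable complement up to isogeny. For $H\le G$ set
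\[
 A^H=\Bigl(\sum_{h\in H}\rho(h)\Bigr)A,\qquad A_H=\sum_{h\in H}(\rho(h)-1)A .
\]
We write $A^g$ and $A_g$ when $H=\langle g\rangle$. These two subvarieties are complementary, and they are stable if $H$ is normal. The group $H$ acts on $A/A_H$ by translations, and
\begin{equation}\label{eq:average}
 \sum_{h\in H}\chi_A(h)=2\,|H|\dim A^H .
\end{equation}
In particular the eigenvalue $1$ always has even multiplicity.

A finite subgroup of $\Aut(A)$ is \emph{semiregular} if none of its nontrivial elements has the eigenvalue $1$. An abelian semiregular group is cyclic, because each irreducible constituent of its character is faithful.

Let $E$ be an elliptic curve. The group $\Aut(E)$ is semiregular. It is cyclic of order $2$, $4$ or $6$, unless $p\in\{2,3\}$ and $E$ is supersingular. In that case it is $\SL_2(\FF_3)$ for $p=2$ and $Q_{12}$ for $p=3$. If $p\in\{2,3\}$ and $E$ is ordinary, then $\Aut(E)=\{\pm1\}$; see \cite[Appendix~A]{Silverman}. A point fixed by a nontrivial element of $\Aut(E)$ has order at most three.

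\begin{lemma}\label{lem:fibre}
Let $B\subset A$ be stable. If $g\in G$ fixes a point of $A/B$ and does not have the eigenvalue $1$ on $B$, then $g$ fixes a point of $A$. In particular, in a free action every element has the eigenvalue $1$ on $A$.
\end{lemma}
\begin{proof}
Identify the fibre over the fixed point with $B$. Then $g$ acts on it by $x\mapsto\rho(g)x+c$, and $\rho(g)-1$ is surjective on $B$. For the last assertion take $B=A$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $G$ act hyperelliptically on $A$, and let $B$ be a stable subvariety on which $G$ induces a nontrivial semiregular group. Assume that $\dim A/B\le1$, or that the linear part is trivial on $A/B$. Then $G$ is cyclic, it acts faithfully on $B$, and it acts faithfully on $A/B$ by translations.
\end{lemma}
\begin{proof}
The elements that are nontrivial on $B$ generate $G$, and they have the eigenvalue $1$ on $A/B$ by Lemma~\ref{lem:fibre}. So under either assumption the linear part is trivial on $A/B$, and hence faithful on $B$. By Lemma~\ref{lem:fibre} no nontrivial element induces the zero translation on $A/B$. Thus $G$ is abelian and semiregular, hence cyclic.
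\end{proof}

\begin{lemma}\label{lem:surface}
If $G\ne1$ acts hyperelliptically on an abelian surface $S$, then $S^G$ and $S_G$ are elliptic curves, and $G$ is cyclic of order $2$, $3$, $4$ or $6$.
\end{lemma}
\begin{proof}
Every element has the eigenvalue $1$ at least twice, so $\chi_S\ge0$. By \eqref{eq:average}, $S^G\ne0$. Hence $S_G$ is an elliptic curve, and Lemma~\ref{lem:cyclic} applies with $B=S_G$.
\end{proof}

A \emph{reflection} of an abelian surface is an involution with eigenvalues $1,1,-1,-1$.

\begin{lemma}\label{lem:reflection}
Let $G$ act linearly on an abelian surface $S$ with $S^G=0$, and let $N$ be a proper normal subgroup. Assume that every element outside $N$ has the eigenvalue $1$. Then $[G:N]=2$, and every element outside $N$ acts as a reflection.
\end{lemma}
\begin{proof}
For $g\notin N$ we have $\chi_S(g)\ge0$, with equality only for reflections. By \eqref{eq:average},
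\[
 \sum_{g\notin N}\chi_S(g)=-2\,|N|\dim S^N\le0 .
\]
Thus all these elements are reflections. If $[G:N]>2$, choose $a,b$ with $a,b,ab\notin N$. Their images generate a Klein four-group on which $\chi_S$ takes the values $4,0,0,0$. The sum of these values is not divisible by $8$, contrary to \eqref{eq:average}.
\end{proof}

\begin{lemma}\label{lem:albanese}
Let $G$ act hyperelliptically on $A$, with $\dim A^G=1$. Put $T=A_G$, and let $R$ be the kernel of the action on the elliptic curve $A/T$. Then $R$ contains the commutator subgroup $G'$, and $R$ acts hyperelliptically on $T$.

Suppose further that $B\subset T$ is a stable subvariety of codimension one on which $R$ induces a nontrivial semiregular group. Put $E_1=T/B$, and let $\mu:G\to\Aut(B)$ and $\lambda:G\to\Aut(E_1)$ be the linear actions. Then $(\mu,\lambda)$ is injective, $\lambda\ne1$, the group $R$ is cyclic, $\lambda(R)=1$, and there is an injective homomorphism $t:R\to E_1(K)$ with
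\begin{equation}\label{eq:conj}
 t(grg^{-1})=\lambda(g)\,t(r)\qquad(g\in G,\ r\in R).
\end{equation}
\end{lemma}
\begin{proof}
The group $G$ acts on $A/T$ by translations. Hence $G'\subset R$, and the linear action on $T$ is faithful. Since $R$ preserves the fibre $T$ of $A\to A/T$, the first part follows, and so does the injectivity of $(\mu,\lambda)$. We have $\lambda\ne1$ because $T^G=0$.

By Lemma~\ref{lem:cyclic}, $R$ is cyclic and acts faithfully on $E_1$ by translations. Its linear part on $A/B$ is then trivial, so $r\in R$ acts on all of $A/B$ as the translation by a point $t(r)\in E_1(K)$. Conjugating this translation by $g$ gives \eqref{eq:conj}.
\end{proof}

The next lemma is the usual criterion for a crystallographic group to be torsion-free \cite[Chapter~III]{Charlap}, written prime by prime.

\begin{lemma}\label{lem:special}
If $G$ acts freely on $A$, then $V_\ell A$ is special for every prime $\ell$, including $\ell=p$. Conversely, let $G$ act linearly and faithfully on $A$, with $V_\ell A$ special for every $\ell$ dividing $|G|$. Then $G$ has a hyperelliptic action with character $\chi_A$ on an abelian variety isogenous to $A$.
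\end{lemma}
\begin{proof}
The actions with linear part $\rho$ correspond to the cocycles $c:G\to A(K)$. A subgroup $H$ has a fixed point exactly when $c|_H$ is a coboundary. The group $A(K)$ is divisible, and its quotient by its torsion subgroup is a $\QQ$-vector space. Therefore
\[
 H^1(H,A(K))=\bigoplus_\ell H^1(H,V_\ell A/T_\ell A).
\]
If $H$ has prime order $\ell$, only the summand indexed by $\ell$ can be nonzero. This proves the first assertion.

For the converse, scale the given lattices $L_\ell$, for $\ell$ dividing $|G|$, so that they contain $T_\ell A$. Divide $A$ by the finite \'etale subgroup $\bigoplus L_\ell/T_\ell A$. The quotient has the Tate modules $L_\ell$. The sum of the given classes defines an action on it in which no subgroup of prime order has a fixed point.
\end{proof}

We recall some facts about Schur indices; see \cite[\S74]{CR}. Let $\theta$ be an irreducible complex character of $G$, put $F=\QQ(\theta)$, and let $\widehat\theta$ be the sum of the Galois conjugates of $\theta$. The corresponding simple factor of $\QQ G$ is $M_k(D)$, where $D$ is a division algebra of degree $\nu$ over $F$, and $\theta(1)=k\nu$.
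\begin{enumerate}
\item[(S1)] The character $m\widehat\theta$ is afforded over $\QQ$ if and only if $\nu\mid m$. If it is afforded over $\QQ_\ell$, the local indices of $D$ above $\ell$ divide $m$. The least common multiple of all the local indices is $\nu$.
\item[(S2)] The algebra $D$ splits above every prime that does not divide $|G/\ker\theta|$.
\item[(S3)] If $\theta$ is not real-valued, $F$ is a CM field. If $\theta$ is real-valued, then $\nu\le2$ (Brauer--Speiser). In this case $D$ ramifies at all real places if $\theta$ is symplectic, and at none if $\theta$ is orthogonal.
\end{enumerate}
If $\theta$ has multiplicity $m>0$ in $\chi_A$, the corresponding isotypic component is a stable subvariety $B$ with $M_k(D)\subset\End(B)\otimes\QQ$ and
\begin{equation}\label{eq:dim}
 2\dim B=mk\nu\,[F:\QQ].
\end{equation}
An invariant polarization gives a nondegenerate invariant alternating form on $V_\ell A$. Hence \emph{every orthogonal character has even multiplicity in $\chi_A$}.

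For $p>0$, let $\HH_p$ be the quaternion algebra over $\QQ$ ramified at $p$ and $\infty$. It is the endomorphism algebra of a supersingular elliptic curve.

\begin{lemma}\label{lem:realize}
In each of the following cases, $m\widehat\theta$ is the character of a linear action on an abelian variety over $K$.
\begin{enumerate}
\item[\textup{(a)}] $\nu\mid m$, and $m$ is even if $\theta$ is real-valued.
\item[\textup{(b)}] $p>0$ and $D\cong\HH_p\otimes F$.
\end{enumerate}
\end{lemma}
\begin{proof}
A homomorphism from a finite group to $(\End(A)\otimes\QQ)^\times$ comes from a linear action on an isogenous variety. So we may work up to isogeny.

(a) Let $V$ be a $\QQ G$-module with character $m\widehat\theta$. The algebra $\End_G(V)$ is central simple over $F$, of degree $m$ and index $\nu$. It contains a CM field $M$. Indeed, if $F$ is a CM field we take $M=F$. Otherwise $\nu\le2$ and $m$ is even, so $\End_G(V)$ contains a possibly split quaternion algebra over $F$. We take for $M$ a totally imaginary quadratic extension of $F$ that splits it.

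Now $V\cong M^u$ for some $u$, and $G$ maps to $\GL_u(M)$. There is an abelian variety $A_M$ over $\overline\QQ$ with complex multiplication by $M$. It has good reduction at every prime \cite{ST}, so such a variety also exists over $K$. The action of $G$ on $A_M^u$ has the character of $V$.

(b) Let $E$ be supersingular and put $u=k[F:\QQ]$. Then $M_k(D)$ embeds in $M_u(\HH_p)=\End(E^u)\otimes\QQ$. The character of $E^u$ is a multiple of $\widehat\theta$ of degree $2u$, so it equals $\widehat\theta$. We take $m$ copies.
\end{proof}

\section{Hyperelliptic threefolds}

In Propositions~\ref{prop:irregular}--\ref{prop:irreducible}, the group $G\ne1$ acts hyperelliptically on an abelian threefold $A$. We distinguish cases according to $q=\dim A^G$, which is half the first Betti number of $A/G$.

\begin{proposition}\label{prop:irregular}
If $q\ge1$, then $G$ is one of the groups in Theorem~\ref{thm:three}, and $G$ is not $D_8$.
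\end{proposition}
\begin{proof}
If $q=2$, then $A_G$ is an elliptic curve, and $G$ is cyclic of order $2$, $3$, $4$ or $6$ by Lemma~\ref{lem:cyclic}.

Let $q=1$. We use the notation of Lemma~\ref{lem:albanese}; here $T$ is a surface. The group $G/R$ embeds in an elliptic curve, so for $p>0$ its Sylow $p$-subgroup is cyclic. If $R\ne1$, then $B=T_R$ is a stable elliptic curve by Lemma~\ref{lem:surface}, and the second part of Lemma~\ref{lem:albanese} applies. If moreover $p$ divides $|R|$, then $p\in\{2,3\}$, and $E_1$ is ordinary because it has a point of order $p$. Since $\lambda\ne1$, we obtain
\begin{equation}\label{eq:sign}
 p\mid|R|\quad\Longrightarrow\quad\lambda(G)=\{\pm1\}.
\end{equation}

Suppose first that $G$ is abelian. It spans a product of cyclotomic fields in $\End(T)\otimes\QQ$. If there is one factor, then $G=C_n$ with $\varphi(n)\le4$. Otherwise $T$ is isogenous to a product of two stable elliptic curves, and $G$ embeds in $C_4\times C_4$, $C_4\times C_6$ or $C_6\times C_6$. In both cases $G$ is one of the sixteen abelian groups named in Theorem~\ref{thm:three}. The conditions on $p$ stated there hold automatically if $p=0$ or the Sylow $p$-subgroup of $G$ is cyclic.

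Assume that the Sylow $p$-subgroup is not cyclic. Then $p$ divides $|R|$. By \eqref{eq:sign} and \eqref{eq:conj}, the group $t(R)$ is killed by $2$. Hence $p=2$ and $|R|=2$. The group $\mu(G)$ is cyclic of order $2$, $4$ or $6$. As $G$ is not cyclic, we have $G=\mu(G)\times\{\pm1\}$ and $R=\langle(-1,1)\rangle$. If $|\mu(G)|=4$, then $G/R\cong C_2\times C_2$, which is impossible. So $G$ is $C_2\times C_2$ or $C_2\times C_6$.

Suppose now that $G$ is not abelian. Then $1\ne G'\subset R$, and $\mu$ is injective on $R$. Thus $\mu(G)$ is a nonabelian group of automorphisms of an elliptic curve, and its commutator subgroup is cyclic and isomorphic to $G'$. The only possibilities are $\mu(G)=Q_8$ with $p=2$, and $\mu(G)=Q_{12}$ with $p=3$. In both cases $|G'|=p$, so \eqref{eq:sign} applies.

If $\mu$ were not injective, we would have $G=\mu(G)\times\{\pm1\}$. For $p=3$, formula \eqref{eq:conj} applied to the central element $(1,-1)$ would show that $t(G')$ is killed by $2$. For $p=2$, both $R$ and $G/R$ are cyclic, whereas $Q_8\times C_2$ needs three generators. Hence $G\cong\mu(G)$.
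\end{proof}

\begin{proposition}\label{prop:regular}
If $q=0$ and $A$ has a stable subvariety other than $0$ and $A$, then either $G=C_2\times C_2$, or $G=D_8$ and $p\ne2$.
\end{proposition}
\begin{proof}
There is a stable elliptic curve $E\subset A$. Put $S=A/E$, and let $N\ne G$ be the kernel of the linear action on $E$. By Lemma~\ref{lem:fibre},
\begin{equation}\label{eq:nofix}
 \text{no element of $G\setminus N$ fixes a point of $S$.}
\end{equation}
These elements therefore have the eigenvalue $1$ on $S$. By Lemma~\ref{lem:reflection}, $[G:N]=2$, and the linear part of each $s\notin N$ is $-1$ on $E$ and a reflection on $S$. So every element outside $N$ is an involution. It follows that $N$ is abelian and is inverted by $s$. Also $N\ne1$, since $A^s\ne0$.

Suppose that some $r\in N$, $r\ne1$, has the eigenvalue $1$ on $S$. Then $S^r$ and $S_r$ are elliptic curves preserved by $\rho(s)$. The reflections $\rho(s)$ and $\rho(sr)$ act on $S^r$ by the same sign, so both act on $S_r$ by the opposite sign. This gives $\rho(r)=1$, a contradiction. Therefore $N$ is semiregular on $S$. Hence $N=\langle r\rangle$ is cyclic, of some order $n$ with $\varphi(n)\le4$.

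For $1\ne h\in N$, let $\Phi(h)$ be the set of fixed points of $h$ on $S$. It is preserved by $G$, and it is a coset of the group of $K$-points of $\ker(\rho(h)-1)$. If the order of $h$ is a power of a prime $\ell$, so is the degree of $\rho(h)-1$, and
\[
 |\Phi(h)|=|T_\ell S/(\rho(h)-1)T_\ell S| .
\]
For odd $\ell$ this number is odd. The involution $s$ would then fix a point of $\Phi(h)$, contrary to \eqref{eq:nofix}. So $n\in\{2,4,8\}$, and $n=2$ gives $G=C_2\times C_2$.

Let $n\ge4$. Then $T_2S$ is a free module over $\ZZ_2[\zeta_n]$, say of rank $u$, and
\[
 |\Phi(r)|=2^u,\qquad|\Phi(r^2)|=4^u .
\]
If $u=0$, the whole group fixes the only point of $\Phi(r)$. If $u=1$, the set $\Phi(r^2)\setminus\Phi(r)$ consists of two points exchanged by $r$, so one of $s$ and $sr$ fixes them. Both cases contradict \eqref{eq:nofix}. Hence $u\ge2$, and $T_2S$ has rank at least $n$ over $\ZZ_2$. This rank is $4$ for $p\ne2$ and at most $2$ for $p=2$. We conclude that $n=4$ and $p\ne2$.
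\end{proof}

\begin{proposition}\label{prop:irreducible}
The threefold $A$ has a stable subvariety other than $0$ and $A$.
\end{proposition}
\begin{proof}
Take a counterexample with $|G|$ minimal. The two preceding propositions apply to all nontrivial proper subgroups of $G$, and show that they are supersolvable. By a theorem of Huppert \cite{Huppert}, a finite group whose proper subgroups are all supersolvable is solvable. So $G$ has a normal subgroup $H$ of prime index.

If $N\ne1$ is normal in $G$, then $A^N$ is stable and different from $A$. Thus $A^N=0$, and $N$ is not cyclic by Lemma~\ref{lem:fibre}. In particular $H\ne1$, and $H$ is $C_2\times C_2$ or $D_8$ by Proposition~\ref{prop:regular}. In the second case the centre of $H$ would be a cyclic normal subgroup of $G$. Hence $H=C_2\times C_2$, and $G$ permutes its involutions $\sigma_1,\sigma_2,\sigma_3$ transitively. So $|G|=12$, and an element $g$ of order three permutes the $\sigma_i$ cyclically.

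The sum of the $\rho(h)$, $h\in H$, is zero. Therefore $\sum_i(1+\rho(\sigma_i))=2$, and multiplication by $2$ on $A$ factors equivariantly through $A^{\sigma_1}\times A^{\sigma_2}\times A^{\sigma_3}$. The points of this product form an induced $\langle g\rangle$-module. So $H^1(\langle g\rangle,A(K))$ is killed by $2$ as well as by $3$. It vanishes, and $g$ has a fixed point, a contradiction.
\end{proof}

We turn to the constructions. For $p>0$, the elliptic curves $E_1,E_2,E_3$ below are taken to be ordinary, so that they have points of every order.

\begin{example}\label{ex:abelian}
Let $G$ be one of the sixteen abelian groups in Theorem~\ref{thm:three}. It has a faithful linear action on an abelian surface $S$. For cyclic groups this follows from Lemma~\ref{lem:realize}(a). For the others, take a product of two elliptic curves with automorphisms of order $4$ or $6$. If $p=0$ or the Sylow $p$-subgroup of $G$ is cyclic, then $G$ embeds in $E_1(K)$. Letting $G$ act on $E_1$ by translations, we obtain a hyperelliptic action on $S\times E_1$.
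\end{example}

\begin{example}\label{ex:two}
Let $n\in\{2,6\}$, and let $E$ be an elliptic curve with an automorphism $\omega$ of order $n/2$. Choose $a\in E_1$ of order $2$ and $b\in E_2$ of order $n$. The maps
\[
 \sigma(x,y,z)=(-x,\ y+a,\ z),\qquad \tau(x,y,z)=(\omega x,\ -y,\ z+b)
\]
of $E\times E_1\times E_2$ commute and generate $C_2\times C_n$, with injective linear part. An element $\sigma^i\tau^j$ with $n\nmid j$ moves the coordinate $z$, and $\sigma$ moves $y$. So the action is hyperelliptic in every characteristic.
\end{example}

\begin{example}\label{ex:classical}
The following two actions are known over $\CC$; see \cite{OS,CD}. Choose $a_i\in E_i$ of order two. The maps
\[
 (x,y,z)\mapsto(x+a_1,-y,-z),\qquad(x,y,z)\mapsto(-x,y+a_2,-z+a_3)
\]
generate $C_2\times C_2$, and each involution translates one coordinate. This is a hyperelliptic action with $q=0$ in every characteristic.

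For $p\ne2$, choose distinct points $a,a'\in E_1$ of order two and a point $b\in E_2$ of order four. On $E_1\times E_1\times E_2$ put
\[
 r(x,y,z)=(y,\ -x,\ z+b),\qquad s(x,y,z)=(y+a,\ x+a',\ -z).
\]
Then $r^4=(rs)^2=1$, and $s^2$ is the translation by $w=(a+a',a+a',0)$. Hence $D_8$ acts on the quotient by $\langle w\rangle$, with injective linear part. The nontrivial powers of $r$ move $z$. A fixed point of $s$ would give $a+a'=0$, by adding the first two coordinates. A fixed point of $rs$ would give $a'\in\{0,a+a'\}$, by looking at the first coordinate. The remaining involutions are conjugate to $s$ or $rs$, so the action is free.
\end{example}

\begin{example}\label{ex:dicyclic}
Let $Q_{4d}$ act linearly and faithfully on an abelian variety $B$. Choose $a\in E_1$ of order $2d$ and $b\in E_2$ of order four. On $B\times E_1\times E_2$ put
\[
 \tilde r(x,y,z)=(rx,\ y+a,\ z),\qquad\tilde s(x,y,z)=(sx,\ -y,\ z+b).
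\]
These maps satisfy $\tilde r^{2d}=\tilde s^4=1$ and $\tilde s\tilde r\tilde s^{-1}=\tilde r^{-1}$. A nontrivial element $\tilde r^i\tilde s^j$ moves $z$ if $4\nmid j$, and moves $y$ otherwise. So they generate a group of order $8d$ acting freely. Its only nontrivial translation is $\tilde r^d\tilde s^2$. Therefore $Q_{4d}$ acts hyperelliptically on
\begin{equation}\label{eq:dicyclic}
 A=(B\times E_1\times E_2)/\langle(0,da,2b)\rangle .
\end{equation}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Propositions~\ref{prop:irregular}--\ref{prop:irreducible} show that no other group occurs. Example~\ref{ex:abelian} gives all the abelian groups in the list except $C_2\times C_2$ and $C_2\times C_6$ for $p=2$, which are given by Example~\ref{ex:two}. Example~\ref{ex:classical} gives $D_8$. Case~(V) is Example~\ref{ex:dicyclic} with $B$ a supersingular elliptic curve.
\end{proof}

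\begin{proof}[Proof of Corollary~\ref{cor:three}]
Let $X=A/G$. The canonical bundle of $X$ has the same order as the character $\delta:G\to K^\times$ given by the determinant on $\Lie A$. This order is not divisible by $p$. The groups in Theorem~\ref{thm:three} have exponent dividing $12$ or $5$, except $C_8$ and $C_{10}$. For these two groups, the proof of Proposition~\ref{prop:irregular} shows that $q=1$ and that $G$ spans a field in $\End(A_G)\otimes\QQ$. The involution therefore acts as $-1$ on the surface $A_G$ and lies in $\ker\delta$. So the order of $\delta$ always divides $12$ or $5$.

The order $1$ occurs for the first action in Example~\ref{ex:classical}. Let $n=n_1n_2>1$ be not divisible by $p$, with $n_1\mid4$ and $n_2\mid3$. Use Example~\ref{ex:abelian} for $C_n$, with a generator acting with orders $n_1$ and $n_2$ on two elliptic curves. Then $\delta$ has order $n$. For $p\ne5$, the same construction with the Jacobian of $y^2+y=x^5$ gives the order $5$, because $x\mapsto\zeta_5x$ has the eigenvalues $\zeta_5,\zeta_5^2$ on the regular differentials.

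Suppose that $X$ has a smooth projective lifting over a complete Noetherian local domain of characteristic zero with residue field $K$. The \'etale $G$-cover $A\to X$ lifts \cite[Expos\'e~X]{SGA1}, and so does the origin of $A$. The lifted cover is an abelian scheme \cite[Theorem~6.14]{GIT}. The action on its geometric generic fibre is free. Its linear part is injective, since it specializes to $\rho$. By Theorem~\ref{thm:three} for $p=0$, the group is neither $Q_8$ nor $Q_{12}$.

Finally let $p=2$, and let $A$ be as in \eqref{eq:dicyclic}, with $B$ a supersingular elliptic curve and $d=2$. Then $\Lie A$ is a sum of three invariant lines, on each of which the $2$-group $Q_8$ acts trivially. The invariant vector fields of $A$ descend to $X$ and trivialize its tangent bundle.
\end{proof}

\section{Comparison with characteristic zero}

In this section the dimension is arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
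Let $\chi=\chi_A$ for a hyperelliptic action. Condition~(i) follows from Lemma~\ref{lem:special}. Let $\theta$ be real-valued of odd multiplicity $m$. It is symplectic, since orthogonal characters have even multiplicity. For $p=0$ the character $\chi$ is afforded over $\QQ$, by the singular homology of a complex model. This contradicts (S1) and (S3), so $p>0$.

Let $B$ be the isotypic component of $\theta$. Let $\mathfrak p$ be a prime of $F$ above $p$, of residue degree $f$; it is unramified because $p\nmid|G|$. The $\mathfrak p$-component $M$ of the rational Dieudonn\'e module of $B$ has dimension $mf\theta(1)$. By (S2), the algebra of matrices of size $\theta(1)$ over $F_{\mathfrak p}$ acts on $M$. Hence $M\cong M_0^{\theta(1)}$ for an isocrystal $M_0$ of dimension $mf$.

The Rosati involution of an invariant polarization sends $\rho(g)$ to $\rho(g)^{-1}$, so it is trivial on the real field $F$. The polarization therefore pairs $M$ perfectly with itself, and the slopes of $M$ have average $1/2$. The slopes of $M_0$ thus add up to $mf/2$. The sum of the slopes of an isocrystal is an integer, so $f$ is even. This proves~(ii).

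Conversely, assume (i) and (ii), and let $\theta$ have multiplicity $m$ in $\chi$. By (i), (S1) and (S2), the local indices of $D$ at all finite places divide $m$. If $\theta$ is not real-valued, or if $m$ is even, then $\nu\mid m$ and Lemma~\ref{lem:realize}(a) applies. Otherwise $D$ is a quaternion algebra ramified exactly at the real places of $F$. Since $p$ has even local degree in $F$, the algebra $\HH_p\otimes F$ has the same ramification, and Lemma~\ref{lem:realize}(b) applies. Taking a product, we obtain a linear action with character $\chi$. Lemma~\ref{lem:special} and (i) complete the proof.
\end{proof}

\begin{remark}
Over $\CC$ one often allows quotients of nonalgebraic complex tori. This gives the same groups. Indeed, the first part of Lemma~\ref{lem:special} holds for tori with the same proof. Moreover, the character is the sum of the character of the tangent space and its complex conjugate. So (i) and (ii) hold.
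\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
In a hyperelliptic action of dimension $n$, over any field, each element has the eigenvalue $1$ at least twice. Its eigenvalues therefore have orders $d$ with $\varphi(d)\le2n-2$. So the exponent of $G$ divides $e$, which is prime to $p$. The fields $\QQ(\theta)$ in condition~(ii) lie in the maximal real subfield of $\QQ(\zeta_e)$. There the residue degree of $p$ depends only on $p$ modulo $e$, and it is $1$ if $p\equiv\pm1\pmod e$. The assertions now follow from Theorem~\ref{thm:tame}, applied over $K$ and over $\CC$.
\end{proof}

The next result allows $p$ to divide $|G|$. We use the theorem of Hiss and Szczepa\'nski \cite{HS}: if a compact flat Riemannian manifold has nontrivial holonomy group, then its holonomy representation is reducible over $\QQ$.

\begin{proposition}\label{prop:transfer}
Let $G\ne1$ act hyperelliptically on an abelian variety $A$ of dimension $n$. Let $V$ be a $\QQ G$-module with character $u\chi_A$, for some $u\ge1$. Then $V$ is not simple. If $u=1$, then $G\in\cH_n(\CC)$.
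\end{proposition}
\begin{proof}
We claim that $V_\ell A$ is a direct summand of $V\otimes\QQ_\ell$ for every $\ell$. This is clear for $\ell\ne p$. After an extension of scalars, $V_pA$ is the \'etale part of the covariant rational Dieudonn\'e module, which has character $\chi_A$. So the multiplicities of the irreducible characters in $V_pA$ are at most those in $V$, and the claim holds for $\ell=p$ too.

A module with a special direct summand is special. By Lemma~\ref{lem:special}, every $V\otimes\QQ_\ell$ is therefore special. Choose a $G$-stable lattice $\Lambda\subset V$ whose completions at the primes dividing $|G|$ are the corresponding lattices. The given classes add up to a class in $H^1(G,V/\Lambda)$, which defines a free action on the real torus $(V\otimes\RR)/\Lambda$. The quotient is a flat manifold with holonomy representation $V$. Hence $V$ is not simple.

Let $u=1$. Orthogonal characters have even multiplicity in $\chi_A$, and so do symplectic ones, by (S1) and (S3). Thus $\chi_A$ satisfies the conditions of Theorem~\ref{thm:tame} over $\CC$.
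\end{proof}

\section{Hyperelliptic fourfolds}

From now on $p\ge5$. We first show that the complex groups all occur, and then determine the others.

\begin{proposition}\label{prop:survive}
We have $\cH_4(\CC)\subset\cH_4(K)$.
\end{proposition}
\begin{proof}
Let $G$ act hyperelliptically on a complex abelian fourfold $A$, and put $V=H_1(A,\QQ)$. By Theorem~\ref{thm:tame} we may assume that $p$ divides $|G|$. Every element has the eigenvalue $1$, so $p\in\{5,7\}$ and there is no element of order $p^2$. A subgroup $C_p\times C_p$ would have two nontrivial simple summands in $V$ with different kernels. This forces $p=5$, and the two summands fill $V$. An element outside both kernels would then not have the eigenvalue $1$. So a Sylow $p$-subgroup $P=\langle g\rangle$ has order $p$, and $\dim A_P=(p-1)/2$.

We show that the normalizer of $P$ centralizes $P$. On $\Lie A_P$, the element $g$ has exactly one eigenvalue from each pair $\zeta_p^{\pm i}$. Hence no element inverts $g$, and the normalizer induces a group of odd order on $P$. It remains to exclude $p=7$ with an element $s$ of $3$-power order that normalizes $P$ and does not centralize it.

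In that case $E=A^P$ is an elliptic curve, and $P$ acts faithfully by translations on $A/A_P$, by Lemma~\ref{lem:cyclic}. Since $s$ does not commute with these translations, its linear part is nontrivial on $A/A_P$, and hence on $E$. But $P$ has exactly seven fixed points on $A/E$, and $s$ fixes one of them. This contradicts Lemma~\ref{lem:fibre}.

By Burnside's transfer theorem, $G=N\rtimes P$ with $p\nmid|N|$. Put $W=V\otimes\QQ_p$ and $L=T_pA$. By the proof of Lemma~\ref{lem:special},
\[
 0\ne H^1(G,W/L)=H^1(P,W^N/L^N).
\]
If $V^G=0$, then $g-1$ is surjective on $W^N/L^N$, and the last group vanishes. Therefore $V=V^G\oplus V'$ with $\dim V^G=2q>0$.

Lemma~\ref{lem:realize}(a) gives a linear action with the character of $V'$ on an abelian variety $A'$ over $K$. Let $G$ act trivially on an ordinary elliptic curve $E_1$, and put $A''=A'\times E_1^q$. For $\ell\ne p$, the module $V_\ell A''\cong V\otimes\QQ_\ell$ is special. The module $V_pA''$ has a trivial summand $\QQ_p$, which is special because of the homomorphism $G\to P\hookrightarrow\QQ_p/\ZZ_p$. Now Lemma~\ref{lem:special} applies.
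\end{proof}

In the next two propositions, $G$ acts hyperelliptically on an abelian fourfold $A$ over $K$, and $\theta$ is a constituent of $\chi_A$ whose multiplicity $m$ is not divisible by $\nu$. We write $B$ for its isotypic component, and $\overline G$ for the image of the linear action $\mu:G\to\Aut(B)$. The group $\overline G$ spans $M_k(D)$. It is not abelian, since $\nu\ge2$.

\begin{proposition}\label{prop:division}
If $k=1$, then $G$ is $Q_{16}$, $Q_{20}$ or $Q_{24}$, and $p$ satisfies the corresponding congruence in Theorem~\ref{thm:four}.
\end{proposition}
\begin{proof}
The group $\overline G$ lies in a division algebra, so it is semiregular. Since $p\ge5$ and $\overline G$ is not abelian, $\dim B\ge2$. By Lemma~\ref{lem:cyclic}, $\dim B=2$ and the linear part is nontrivial on $S=A/B$. The elements outside $\ker\mu$ have the eigenvalue $1$ on $S$, and $[G:\ker\mu]>2$. So $S^G\ne0$ by Lemma~\ref{lem:reflection}. Thus $\dim A^G=1$, and $B$ has codimension one in $A_G$. As $\mu(G')\ne1$, both parts of Lemma~\ref{lem:albanese} apply. In particular, the commutator subgroup of $\overline G$ is cyclic.

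By \eqref{eq:dim} and (S3), we have $\nu=2$, $m=1$ and $[F:\QQ]=2$. Suppose that $F$ is imaginary. By (S1), $D$ can ramify only above $p$. So $p$ divides $|\overline G|$ by (S2), and $p=5$ because $B$ is a surface. The value of $\theta$ on an element of order five in $\overline G$ is a sum of two primitive fifth roots of unity, which is irrational. Hence $F\subset\QQ(\zeta_5)$, whose only quadratic subfield is real. This contradiction shows that $F$ is real.

A nonabelian finite subgroup of $\mathrm O(2)$ has nontrivial elements with the eigenvalue $1$. So $\theta$ is symplectic, and $\overline G$ embeds in $\SL_2(\CC)$. The nonabelian finite subgroups of $\SL_2(\CC)$ with cyclic commutator subgroup are the groups $Q_{4d}$. Here $F=\QQ(\cos(\pi/d))$ is quadratic. So $d=4,5,6$, and $F=\QQ(\sqrt2),\QQ(\sqrt5),\QQ(\sqrt3)$, respectively.

Let $g\in\ker\mu$. Since $\mu$ is injective on the normal subgroup $R$, the element $g$ centralizes $R$. By \eqref{eq:conj}, $\lambda(g)$ fixes a point of order $|R|\ge d\ge4$. Hence $\lambda(g)=1$ and $g=1$. So $G\cong Q_{4d}$.

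If $p$ divides $|G|$, then $p=5$ and $G=Q_{20}$. Otherwise $p$ is inert in $F$ by Theorem~\ref{thm:tame}, which gives the stated congruences.
\end{proof}

\begin{proposition}\label{prop:matrix}
If $k\ge2$, then $p=5$ and $G=C_5\rtimes C_8$.
\end{proposition}
\begin{proof}
By \eqref{eq:dim}, $mk\nu\le8$. Since $k,\nu\ge2$ and $\nu\nmid m$, this gives $m=1$. If $B=A$, then $\nu\chi_A$ is the character of a simple $\QQ G$-module, contrary to Proposition~\ref{prop:transfer}. So $\dim B\le3$. It follows that $F=\QQ$, $\nu=2$ and $k=\dim B\in\{2,3\}$.

Now $\chi_B=\theta$, so $B$ has no stable subvariety other than $0$ and $B$. By (S1), $D\cong\HH_p$, and by (S2), $p$ divides $|\overline G|$. A nonzero module over $M_k(\HH_p\otimes\QQ_p)$ has dimension at least $4k$, so $V_pB=0$. Fix an element $g\in G$ of $p$-power order with $\mu(g)\ne1$.

We claim that $G$ acts faithfully on the variety $A/B$. The kernel $N$ of this action acts hyperelliptically on $B$. Suppose that $N\ne1$. Then $B^N=0$, since it is stable. For $k=2$ this contradicts Lemma~\ref{lem:surface}. For $k=3$, Propositions~\ref{prop:regular} and~\ref{prop:irreducible} show that $N$ is $C_2\times C_2$ or $D_8$. In the second case the centre $Z$ of $N$ would give a stable subvariety $B^Z\ne0,B$. In the first case $B$ is isogenous to the product of the three elliptic curves $B^\sigma$, for $1\ne\sigma\in N$. Since $p\ge5$, the element $g$ centralizes $N$, preserves these curves and acts trivially on them. This contradicts $\mu(g)\ne1$, and the claim is proved.

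Let $G_0$ consist of the elements with trivial linear part on $A/B$. It is a normal subgroup, it acts faithfully on $B$, and it is abelian by the claim. It contains $g$. This is clear if $A/B$ is an elliptic curve. If $B$ and $A/B$ are surfaces, then $p=5$, and on each of them $\rho(g)$ is either trivial or without the eigenvalue $1$. By Lemma~\ref{lem:fibre} it is trivial on $A/B$. So the Sylow $p$-subgroup $P$ of $G_0$ is normal in $G$, and $B^P=0$.

Let $B'$ be a stable complement of $B$, and put $Y=A/B'$. The group $Y(K)$ is uniquely $p$-divisible, because $V_pB=0$. Hence $H^1(P,Y(K))=0$, and $P$ has a fixed point on $Y$. The difference of two fixed points is killed by $|P|$, since $Y^P=0$. So the fixed point is unique, and it is fixed by $G$. Therefore $G$ acts freely on a translate of $B'$. If $k=3$, this translate is an elliptic curve and $G$ is abelian, a contradiction. Hence $k=2$ and $p=5$.

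The field $\QQ(\mu(g))\cong\QQ(\zeta_5)$ is its own centralizer in $M_2(D)$. So $G_0$ is cyclic of order $5$ or $10$, and $|P|=5$. On the translate of $B'$, the translations in $G$ are the elements of $G_0$. Dividing by them and using Lemma~\ref{lem:surface}, we see that $G/G_0$ is cyclic of order at most six. By Clifford's theorem, $G$ permutes the four nontrivial characters of $P$ transitively. Hence $G/G_0\cong\Aut(P)\cong C_4$.

It follows that $G$ is the Frobenius group $C_5\rtimes C_4$, its product with $C_2$, or $C_5\rtimes C_8$. For the first two groups, the irreducible characters of degree four are afforded over $\QQ$, by a summand of the permutation module of degree five and its twist by a sign. Since $\nu=2$, only the third group remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $G\ne1$ act hyperelliptically on an abelian fourfold $A$. If $\chi_A$ is afforded over $\QQ$, then $G\in\cH_4(\CC)$ by Proposition~\ref{prop:transfer}. Otherwise, by (S1), Proposition~\ref{prop:division} or~\ref{prop:matrix} applies. In view of Proposition~\ref{prop:survive}, it remains to show that the four additional groups occur over $K$ and not over $\CC$.

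Let $d\in\{4,5,6\}$, and let $\theta$ be a faithful irreducible character of $Q_{4d}$. Then $D$ is the cyclic algebra $(\QQ(\zeta_{2d})/F,-1)$. It ramifies at both real places. Among the finite places, it can ramify only at those ramified in $\QQ(\zeta_{2d})/F$, and there is at most one of these. The number of ramified places is even, so $D$ splits at all finite places. The congruence in the theorem says that $p$ does not split in $F$. Hence $D\cong\HH_p\otimes F$, and $Q_{4d}$ acts faithfully on an abelian surface by Lemma~\ref{lem:realize}(b). Such linear actions are known; see \cite{Katsura,Rybakov}. Example~\ref{ex:dicyclic} now gives a hyperelliptic fourfold.

Let $p=5$, and let $B$ be the Jacobian of $v^2=u^5-u$. The automorphisms $r(u,v)=(u+1,v)$ and $s(u,v)=(2u,\sqrt2\,v)$ generate $C_5\rtimes C_8$, which acts faithfully on $B$. The elliptic curve $E_1$ with $j=1728$ is ordinary. It has a point $a$ of order five and an automorphism $\iota$ with $\iota^2=-1$. After replacing $\iota$ by $-\iota$ if necessary, $\iota a=2a$. Choose $b\in E_2$ of order eight. The maps
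\[
 (x,y,z)\mapsto(rx,\ y+a,\ z),\qquad(x,y,z)\mapsto(sx,\ \iota y,\ z+b)
\]
define an action of $C_5\rtimes C_8$ on $B\times E_1\times E_2$. It is hyperelliptic, by the same check as in Example~\ref{ex:dicyclic}.

Finally, suppose that $Q_{4d}$, with $d\ge4$, acts hyperelliptically on a complex abelian fourfold. Its nonlinear irreducible characters are real-valued of degree two, so they have even multiplicity. In none of them does $r$ have the eigenvalue $1$. Hence the nonlinear part of the character has degree four, and equals $2\theta$ for a rational-valued $\theta$. The commutator subgroup $\langle r^2\rangle$, of order $d$, acts faithfully in $\theta$. But $\theta(r)$ is rational, so $r$ acts with order $3$, $4$ or $6$, and $d\le3$. This contradiction excludes $Q_{16}$, $Q_{20}$ and $Q_{24}$. It also excludes $C_5\rtimes C_8$, which contains $Q_{20}$.
\end{proof}

\begin{remark}
The sets $\cH_4(K)$ for $p=2$ and $p=3$ remain to be determined. Proposition~\ref{prop:transfer} is valid in these characteristics, but the component $B$ may be an elliptic curve. One must also decide which complex groups are lost, as happens in Theorem~\ref{thm:three}. We have not described the moduli of the varieties with a given group.
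\end{remark}

\end{document}
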